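\documentclass[a4paper,10pt]{article}
\usepackage[hmarginratio=1:1, bottom=3.5cm, top=2.5cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title{Short solutions of two finite-index problems in skew braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Di Matteo and
Ferrara that the additive and multiplicative indices of a sub-skew brace
are equal as soon as one of them is finite. It consists of one count of
cosets and one monochromatic triangle, and uses neither Neumann's covering
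lemma nor the earlier theorem on the equality of two finite indices. We
also simplify and strengthen their counterexample to the ideal-core
problem: for every $k\geq3$, a ring of rational functions yields an
infinite left brace with a strong left ideal of index $k$ that contains no
non-zero ideal.
\end{abstract}

\section{Introduction}

A sub-skew brace $A$ of a skew brace $B$ is a subgroup of two groups at
once, so it has two indices, $|B:A|_+$ and $|B:A|_\circ$. Cascella,
Properzi and Van Antwerpen asked whether one of them can be finite while
the other is infinite, and whether a sub-skew brace of finite index must
contain an ideal of finite index \cite[Questions~3.7 and~3.6]{CPV}. Both
questions were settled by Di Matteo and Ferrara \cite{DF}. The aim of this
note is to give simpler solutions.

The main result is the index-comparison theorem of \cite{DF}:
\[
  |B:A|_+<\infty\quad\text{or}\quad|B:A|_\circ<\infty
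  \qquad\Longrightarrow\qquad |B:A|_+=|B:A|_\circ .
\]
The proof in \cite{DF} regards multiplicative cosets as cosets in the
additive group and then quotes three results. Neumann's lemma on coset
coverings \cite{Neumann} gives one finiteness implication, and a
coset-packing lemma gives the other. Equality comes from
\cite[Theorem~3.3]{CPV}, which rests on the construction of a strong left
ideal of finite index.

We keep the starting point of \cite{DF} and quote none of these results.
If the additive index is finite, a single count gives equality at once.
What remains is to show that a finite multiplicative index forces a finite
additive index. The reason is that \emph{a multiplicative coset other than
$A$ is sum-free}: it cannot contain three elements $u$, $v$ and $u+v$. If
the additive index were infinite, a monochromatic triangle would provide
such a triple. As a by-product, the same colouring method bounds each index
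in terms of the other when both are infinite.

The second result concerns ideal cores. The counterexample of \cite{DF}
starts from a left brace of order $16$, given by explicit polynomials and
checked by computation. It then studies the finite quotients of an infinite
direct sum of copies of that brace, and ends with a semidirect product with
$C_3$. We keep this last step and replace everything before it by a ring of
rational functions. The results of \cite{DF} on $(s)$-elements and on
finite generation are not considered here.

Section~2 contains the definitions and the earlier work. The
index-comparison theorem is proved in Section~3, and the counterexample is
built in Section~4.

\section{Preliminaries}

A \emph{skew brace} \cite{GV} is a set $B$ with two group operations $+$
and $\circ$ such that
\[
  a\circ(b+c)=a\circ b-a+a\circ c\qquad(a,b,c\in B).
\]
It is a \emph{left brace} \cite{Rump} when $+$ is commutative. The two
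groups have the same identity $0$, and the inverses of $a$ in them are
denoted by $-a$ and $\bar a$, respectively. The displayed law says exactly
that each bijection $\lambda_a\colon b\mapsto-a+a\circ b$ is an
automorphism of $(B,+)$.

A \emph{sub-skew brace} is a subset $A$ that is a subgroup for both
operations. Its indices in $(B,+)$ and $(B,\circ)$ are written $|B:A|_+$
and $|B:A|_\circ$, or just $|B:A|$ when they agree. We call the sets
$t\circ A$ its \emph{multiplicative cosets}. They partition $B$, and by the
definition of $\lambda_t$,
\begin{equation}\label{eq:coset}
  t\circ A=t+\lambda_t(A).
\end{equation}
Thus each multiplicative coset is a left coset of an additive subgroup of
index $|B:A|_+$. This is the only fact about skew braces that the proof of
the index-comparison theorem needs.

Before \cite{DF}, the two indices were known to agree when both are finite
\cite[Theorem~3.3]{CPV}, and when one is finite and $B$ is locally finite
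\cite[Lemma~6.20]{FTIW}; other special cases are surveyed in
\cite{CPV,DF}. In group theory, the closest work is that of Neumann
\cite{Neumann} and of Korec and Zn\'am \cite{KZ}. The latter shows that,
when a group is partitioned into finitely many cosets, the indices involved
are finite and their reciprocals add up to $1$. The count in Step~1 below
is the standard one behind this formula and behind the packing lemma of
\cite{DF}, and the intersection of the subgroups $\lambda_t(A)$ appears in
\cite[Proposition~3.2]{CPV}. Colouring a pair by its difference, as in
Step~2, is the classical way to prove Schur's theorem on sum-free sets
\cite{Schur}. We have not seen it applied to the index problem.

A \emph{strong left ideal} of $B$ is a normal subgroup of $(B,+)$ that is
preserved by every $\lambda_a$. By \eqref{eq:coset}, its additive and
multiplicative cosets are the same. An \emph{ideal} is a strong left ideal
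that is also normal in $(B,\circ)$. In a two-sided skew brace, every
sub-skew brace of finite index contains an ideal of finite index
\cite[Corollary~3.5]{CPV}, but \cite[Theorem~2.1]{DF} gives a left brace in
which this fails for a strong left ideal of index $3$. In Section~4 we
prove the following stronger statement.

\begin{theorem}\label{thm:core}
For every integer $k\geq3$ there is an infinite left brace $B$ with a
strong left ideal $A$ of index $k$ such that $\{0\}$ is the only ideal of
$B$ contained in $A$. In particular, $A$ contains no ideal of finite index
in $B$.
\end{theorem}

\section{Index comparison}

We need only the triangle case of Ramsey's theorem \cite{Ramsey}, whose
proof we include.

\begin{lemma}\label{lem:triangle}
If the two-element subsets of an infinite set are coloured with finitely
many colours, then there is a monochromatic triangle, that is, three
elements whose three pairs have the same colour.
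\end{lemma}

\begin{proof}
Choose an infinite subset $Y$ on whose pairs as few colours as possible
occur, and fix $y\in Y$. Some colour $c$ joins $y$ to all elements of an
infinite set $Z\subseteq Y\setminus\{y\}$. By the choice of $Y$, the colour
$c$ also occurs on a pair in $Z$. This pair and $y$ form the triangle.
\end{proof}

\begin{theorem}[Di Matteo--Ferrara]\label{thm:index}
Let $A$ be a sub-skew brace of a skew brace $B$. If one of $|B:A|_+$ and
$|B:A|_\circ$ is finite, then so is the other, and they are equal.
\end{theorem}

\begin{proof}
\emph{Step 1: if $n=|B:A|_+$ is finite, then $|B:A|_\circ=n$.}
Take distinct multiplicative cosets $t_1\circ A,\dots,t_r\circ A$. Each
$\lambda_{t_i}(A)$ has index $n$ in $(B,+)$, so their intersection $L$ has
finite index $N$. By \eqref{eq:coset}, each $t_i\circ A$ consists of
exactly $N/n$ of the $N$ additive left cosets of $L$. Since the sets
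$t_i\circ A$ are disjoint, $r\leq n$, with equality if they cover $B$. So
there are only finitely many multiplicative cosets, and taking all of them
gives $|B:A|_\circ=n$.

\smallskip
\emph{Step 2: if $|B:A|_\circ$ is finite, then so is $|B:A|_+$.}
Let $T$ be a left transversal of $A$ in $(B,+)$, linearly ordered in any
way. Colour each pair $x<y$ in $T$ by the multiplicative coset containing
$-x+y$. If $T$ is infinite, Lemma~\ref{lem:triangle} gives $x<y<z$ such
that
\[
  u=-x+y,\qquad v=-y+z,\qquad u+v=-x+z
\]
all lie in one multiplicative coset $C=t+\lambda_t(A)$. From $u,u+v\in C$
we get $v\in\lambda_t(A)$. Since also $v\in C$, the coset $C$ equals the
subgroup $\lambda_t(A)$. Hence $0\in C$, and so $C=A$. But then $-x+y\in A$
for two distinct elements of $T$, a contradiction.
\end{proof}

This completes the proof of the main result. The colouring method also
applies to infinite indices, if Lemma~\ref{lem:triangle} is replaced by the
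following consequence of the Erd\H{o}s--Rado theorem \cite{ER}: \emph{for
an infinite cardinal $\kappa$, a set whose pairs can be coloured with at
most $\kappa$ colours and no monochromatic triangle has cardinality at most
$2^\kappa$.} The next proposition is not used elsewhere.

\begin{proposition}
Let $A$ be a sub-skew brace of a skew brace $B$. If one of $|B:A|_+$ and
$|B:A|_\circ$ is an infinite cardinal $\kappa$, then the other is at most
$2^\kappa$.
\end{proposition}

\begin{proof}
If $|B:A|_\circ=\kappa$, then the colouring of Step~2 has at most $\kappa$
colours and no monochromatic triangle, so $|B:A|_+\leq2^\kappa$.

If $|B:A|_+=\kappa$, take a linearly ordered left transversal of $A$ in
$(B,\circ)$, and give the pair $x<y$ the colour
$(\bar x\circ y+A,\ A+\bar y\circ x)$. There are at most $\kappa$ colours.
Suppose that $x<y<z$ is a monochromatic triangle, and put $w=x-y+z$. Each
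map $b\mapsto a\circ b=a+\lambda_a(b)$ preserves the ternary operation
$(x,y,z)\mapsto x-y+z$. Therefore
\[
  \bar x\circ w=-(\bar x\circ y)+\bar x\circ z\in A,
  \qquad
  \bar z\circ w=\bar z\circ x-(\bar z\circ y)\in A,
\]
by the first and the second component of the colour, respectively. Thus $w$
lies in both $x\circ A$ and $z\circ A$, which is impossible. Hence
$|B:A|_\circ\leq2^\kappa$.
\end{proof}

\section{The ideal-core problem}

The proof of Theorem~\ref{thm:core} starts from a radical ring whose
adjoint group has a sign character. That radical rings give braces is due
to Rump \cite{Rump}, and the use of a sign character to form a semidirect
product with a cyclic group is taken from \cite{DF}.

\subsection{A ring of rational functions}

Let
\[
  R=\{f/g: f,g\in\Q[X],\ f(0)=0,\ g(0)\neq0\}.
\]
This is a non-unital subring of $\Q(X)$. The set $1+R$ consists of the
rational functions with value $1$ at $0$, so it is a multiplicative group.
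Hence $R$ is a group under $a\circ b=a+b+ab$, because
$1+a\circ b=(1+a)(1+b)$. With $\deg(f/g)=\deg f-\deg g$, the map
\[
  \chi\colon(R,\circ)\longrightarrow\{\pm1\},\qquad
  \chi(a)=(-1)^{\deg(1+a)},
\]
is a homomorphism, and $\chi(X^j)=-1$ for every odd $j\geq1$.

\subsection{The counterexample}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Give $B=\Z/k\Z\times R$ componentwise addition and the semidirect product
multiplication
\[
  (q,a)\circ(s,b)=\bigl(q+\chi(a)s,\ a+b+ab\bigr).
\]
The maps $\lambda_{(q,a)}(s,b)=\bigl(\chi(a)s,\,(1+a)b\bigr)$ are additive
automorphisms. So $B$ is an infinite left brace, and $A=\{0\}\times R$ is a
strong left ideal of index $k$.

Suppose that an ideal $I\subseteq A$ of $B$ contains an element $(0,b)$
with $b\neq0$. Let $j$ be an odd integer larger than the order of vanishing
of $b$ at $0$, so that $a=X^j/b$ lies in $R$. Then $I$ contains
\[
  \lambda_{(0,a)}(0,b)-(0,b)=(0,X^j),
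\]
and therefore also its multiplicative conjugate
\[
  (1,0)\circ(0,X^j)\circ(-1,0)=(2,X^j).
\]
Since $k\geq3$, this element is not in $A$, a contradiction.
\end{proof}

\begin{remark}
The bound $k\geq3$ is sharp. If $A$ is a sub-skew brace of index $2$, then
it is normal in both groups. For $t\notin A$ we have
$t+\lambda_t(A)=t\circ A=B\setminus A=t+A$, so $\lambda_t(A)=A$, and the
same equality is clear for $t\in A$. Hence $A$ is an ideal.
\end{remark}

\end{document}
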